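\documentclass{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\newcommand{\ov}{\overline}

\title{Conjugacy classes of coprime sizes and root subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

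\begin{document}

\begin{abstract}
Camina, Mar\'oti, Pacifici, Parker, Rekv\'enyi, Saunders, Sotomayor, Tracey and van Beek proved that two conjugacy classes of coprime sizes in a finite group generate normal subgroups with abelian intersection. The essential case is that of an almost simple group. We give a short proof which uses neither Sz\'ep's conjecture nor any classification of factorisations. Apart from the Suzuki and Ree groups, all groups of Lie type are treated together, by a reduction to one subgroup $\SL_2(q)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. For $x\in G$ and $H\le G$ we write $x^H$ for the orbit of $x$ under conjugation by $H$, so that $\abs{x^H}=\abs{H:C_H(x)}$. A non-abelian simple group $S$ is identified with the group of inner automorphisms in $\Aut(S)$. This article concerns the structure forced on $G$ by two conjugacy classes of coprime sizes. That structure was determined in \cite{CMP}, and our purpose is to give a simpler proof. Everything rests on the following result, whose second assertion is \cite[Theorem A]{CMP}.

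\begin{introthm}\label{thmA}
Let $S$ be a finite non-abelian simple group and let $x$, $y$ be non-trivial elements of $\Aut(S)$. Then $\abs{x^S}$ and $\abs{y^S}$ have a common prime divisor. In particular, any two non-trivial conjugacy classes of a finite almost simple group have sizes with a common prime divisor.
\end{introthm}

Coprime class sizes give a factorisation of the group as a product of two centralisers, and the proof in \cite{CMP} works with this factorisation. For simple groups it invokes Sz\'ep's conjecture, proved by Fisman and Arad \cite{FA}. Guralnick, Malle and Tiep \cite{GMT} have a shorter proof of that conjecture, which also covers inner-diagonal automorphisms. However, some almost simple groups are products of two proper centralisers. For these, \cite{CMP} uses the list of Gill, Giudici and Spiga \cite{GGS}, which is derived from the classification of maximal factorisations \cite{LPS}. The list omits the socles $\mathrm{P}\Omega^+_{2m}(q)$, so these need a separate analysis with primitive prime divisors and tables of involutions. Several small groups are checked by computer.

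None of these ingredients is needed here. We do still use the classification of finite simple groups. Beyond it we need only the standard structure theory of groups of Lie type, and the \textsc{Atlas} \cite{Atlas} for the sporadic groups, the Tits group and the triality automorphisms of $D_4(2)$ and ${}^3\!D_4(2)$.

The argument for groups of Lie type runs as follows. One of the two elements, say $y$, may be taken to be a long root element. It lies in a subgroup $J\cong\SL_2(q)$ generated by two opposite root subgroups, and $\abs{y^J}=(q^2-1)/(2,q-1)$ divides $\abs{y^S}$. Coprimality then makes a conjugate of $x$ centralise a suitable semisimple element of $J$, and this one element determines $J$. So we may assume that $x$ normalises $J$, and we find that $\abs{x^J}=q(q-1)$ divides $\abs{x^S}$. These two numbers are coprime only when $q=2$, and that case takes one further paragraph.

From Theorem~\ref{thmA} we recover the other main results of \cite{CMP}, which we label as they are labelled there.

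\begin{introthm}\label{thmB}
Let $G$ be a finite group and let $x,y\in G$ satisfy $(\abs{x^G},\abs{y^G})=1$. Then $\gen{x^G}\cap\gen{y^G}$ is abelian, and
\[
\gen{x^G}\cap\gen{y^G}=\bigl(\gen{x^G}\cap Z(\gen{y^G})\bigr)\bigl(Z(\gen{x^G})\cap\gen{y^G}\bigr).
\]
\end{introthm}

By a component of $G$ we mean a subnormal subgroup which is quasisimple.

\begin{introthm}\label{thmC}
Let $G$ be a finite group and let $x,y\in G$ satisfy $(\abs{x^G},\abs{y^G})=1$. If $K$ is a component of $G$, or $K=O_r(G)$ for a prime $r$, then at least one of $x$ and $y$ centralises $\gen{K^G}$.
\end{introthm}

For a set of primes $\pi$, an element is \emph{$\pi$-regular} when no member of $\pi$ divides its order.

\begin{introthm}\label{thmD}
Let $\pi$ be a set of primes and let $x$, $y$ be $\pi$-regular elements of a finite group $G$ with $(\abs{x^G},\abs{y^G})=1$. Then $x^Gy^G$ is a single conjugacy class, and its elements are $\pi$-regular.
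\end{introthm}

Several ideas below are borrowed. Lemma~\ref{lem:coprime} is folklore (compare \cite[Lemma 1]{BHM}). Lemma~\ref{lem:normalise}, and the opening move of placing $y$ in the centre of a Sylow subgroup for the defining characteristic, come from \cite{CMP}. The deductions of Theorems~\ref{thmB}--\ref{thmD} are rearrangements of those in \cite{CMP}. The argument for alternating groups is a counting version of the one in \cite[Section 2]{GMT}. The subgroups $J$ are the fundamental subgroups familiar from Aschbacher's work \cite{AschChev}. The contribution of this article is the treatment of the groups of Lie type, and especially the reduction to $J$.

\section{Preliminaries}

We start with two lemmas about orbits.

\begin{lemma}\label{lem:coprime}
Let $G$ be a finite group, $H\le G$ and $x,y\in G$.
\begin{enumerate}[\rm i)]
\item If $K$ is subnormal in $H$, then $\abs{x^K}$ divides $\abs{x^H}$.
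\item If the prime $p$ does not divide $\abs{x^H}$, then every $p$-subgroup of $H$ is centralised by some member of $x^H$.
\item If $(\abs{x^H},\abs{y^H})=1$, then $H=C_H(x)C_H(y)$. Hence $C_H(y)$ is transitive on $x^H$, $C_H(x)$ is transitive on $y^H$, and $H$ is transitive on $x^H\times y^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits of a normal subgroup of a transitive group all have the same length, and i) follows by induction. Part ii) is Sylow's theorem. Part iii) holds because a finite group is the product of any two subgroups of coprime indices.
\end{proof}

\begin{lemma}\label{lem:normalise}
Let $S$ be a finite non-abelian simple group and let $x,y\in\Aut(S)$ be non-trivial, with $(\abs{x^S},\abs{y^S})=1$. If $1<V<S$ and $C_S(y)$ normalises $V$, then $x$ normalises no $S$-conjugate of $V$.
\end{lemma}

\begin{proof}
Otherwise some member of $x^S$ normalises $V$. Then they all do, since $C_S(y)$ is transitive on $x^S$. So $V$ is normalised by $[S,x]=S$, contrary to simplicity.
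\end{proof}

The next lemma is the calculation to which the groups of Lie type will be reduced.

\begin{lemma}\label{lem:sl2}
Let $q$ be a power of a prime $r$ and let $J$ be $\SL_2(q)$ or $\PSL_2(q)$. Let $x$ be an automorphism of $J$ of prime order which normalises no Sylow $r$-subgroup. Then $\abs{J:C_J(x)}$ equals $q(q-1)$ if $J=\SL_2(q)$, and is a multiple of $q(q-1)/(2,q-1)$ if $J=\PSL_2(q)$.
\end{lemma}

\begin{proof}
The group $\Aut(J)=\mathrm{P\Gamma L}_2(q)$ acts on the Sylow $r$-subgroups as it does on the projective line. By Lang's theorem, an element of prime order outside $\PGL_2(q)$ is conjugate to a standard field automorphism \cite[Proposition 4.9.1]{GLS}, and so fixes a point. Thus $x$ is induced by a matrix with no eigenvalue in $\mathbb F_q$. The centraliser of this matrix is $\mathbb F_{q^2}^\times$ in $\GL_2(q)$, and has order $q+1$ in $\SL_2(q)$. For $q$ odd, the centraliser of $x$ in $\PSL_2(q)$ therefore has order $(q+1)/2$ or $q+1$.
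\end{proof}

For the rest of this section $S$ is a simple group of Lie type in characteristic $r$. We regard $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and $\PSL_3(2)$ as $\PSL_2(9)$, $\PSU_3(3)$, $\PSL_2(8)$ and $\PSL_2(7)$ respectively, and we count ${}^2\!F_4(2)'$ among the sporadic groups. Thus $S=O^{r'}(\ov G^\sigma)$, where $\ov G$ is a simple algebraic group of adjoint type and $\sigma$ is a Steinberg endomorphism.

Fix a $\sigma$-stable maximal torus $\ov T$ in a $\sigma$-stable Borel subgroup $\ov B=\ov U\,\ov T$. Let $\Phi$ be the root system, with root subgroups $\ov X_\gamma$ and highest root $\alpha$. Write $B$, $U$, $T$ and $N$ for the intersections of $S$ with $\ov B$, $\ov U$, $\ov T$ and $N_{\ov G}(\ov T)$. Then $U$ is a Sylow $r$-subgroup of $S$, and $S=UNU$ by the Bruhat decomposition. We use the following standard facts.

\begin{enumerate}[(L1)]
\item Every automorphism of $S$ is a product of inner, diagonal, field and graph automorphisms, and is the restriction of a bijective endomorphism of $\ov G$ \cite[Theorems 2.5.1 and 2.5.4]{GLS}.
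\item If $S$ is not a Suzuki or Ree group, then $Z(U)=\ov X_\alpha\cap S$, except when $r=2$ and $\Phi$ is $B_n$, $C_n$ or $F_4$, or $r=3$ and $\Phi=G_2$. In these cases $Z(U)$ is the product of the root subgroups of $S$ for the highest long and highest short roots \cite[Theorem 3.3.1]{GLS}.
\item (Borel--Tits) If $R\ne1$ is an $r$-subgroup of $S$, then $N_{\Aut(S)}(R)$ normalises a proper parabolic subgroup $P$ of $S$, and so $N_S(R)\le P$ \cite[Section 3.1]{GLS}.
\end{enumerate}

A well-known consequence of (L1) is that
\begin{equation}\label{eq:CU}
C_{\Aut(S)}(U)=Z(U).
\end{equation}
Indeed, an automorphism centralising $U$ normalises $B$. It therefore has the form $ua$, where $u\in U$ and $a$ is a product of diagonal, field and graph automorphisms. It normalises $O_r(P)$ for each parabolic subgroup $P$ minimal over $B$, so the graph part of $a$ is trivial. Also $a$ acts trivially on the abelianisation of each simple root group $U/O_r(P)$. These actions have the form $t\mapsto ct^\varphi$, so the field and diagonal parts are trivial too.

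Now suppose that $S$ is not a Suzuki or Ree group. Put $\Phi_0=\{\gamma\in\Phi\mid\gamma\perp\alpha\}$ and
\[
\ov J=\gen{\ov X_\alpha,\ov X_{-\alpha}},\qquad
\ov L=\gen{\ov T,\ov X_\gamma\mid\gamma\in\Phi_0},\qquad
X=\ov X_\alpha\cap S,\qquad J=\ov J\cap S,\qquad q=\abs X.
\]
As $\alpha$ is long, $\gamma\pm\alpha\notin\Phi$ for $\gamma\in\Phi_0$, so $\ov L$ normalises $\ov J$. Moreover, $\ov L$ is a Levi factor of the parabolic subgroup $N_{\ov G}(\ov X_\alpha)$. If $\Phi=A_1$, then $J=S=\PSL_2(q)$. Otherwise $\ov J\cong\SL_2$ and $J\cong\SL_2(q)$. In both cases $X$ is a Sylow $r$-subgroup of $J$, and any two distinct Sylow $r$-subgroups generate $J$.

\begin{lemma}\label{lem:root}
Let $1\ne y\in Z(U)$.
\begin{enumerate}[\rm i)]
\item If $y=y_1y_2$, where $y_1$ and $y_2$ are non-trivial elements of the long and short root subgroups in {\rm(L2)}, then $C_S(y)\le C_S(y_1)$.
\item If $y\in X$, then $C_S(y)$ normalises $X$, and $(q^2-1)/(2,q-1)$ divides $\abs{y^S}$.
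\end{enumerate}
\end{lemma}

\begin{proof}
Since $U$ centralises $y$, we have $C_S(y)=UC_N(y)U$. Let $n\in C_N(y)$.

For i), note that $y$ lies in $\ov U\cap\ov U^n$, which is the product of the root subgroups it contains. Factorisation into root elements is unique in $\ov U$, so $y_1,y_2\in\ov U^n$. It is also unique in $\ov U^n$. As $y_1y_2=y_1^ny_2^n$ and $n$ preserves root lengths, we get $y_1^n=y_1$. Since $U$ also centralises $y_1$, this proves i).

For ii), $n$ permutes the root subgroups and fixes $y$, so it normalises $\ov X_\alpha$. Hence $C_S(y)$ lies in $N_S(\ov X_\alpha)=Q\rtimes L$, where $Q\le U$ and $L=\ov L\cap S$. Thus $C_S(y)$ normalises $X$, and
\[
\abs S=\abs{y^S}\,\abs Q\,\abs{C_L(y)}.
\]
Now $H=JC_L(y)$ is a subgroup of $S$ in which $J$ is normal. Its order $\abs{y^H}\abs{C_H(y)}$ is a multiple of $\abs{y^J}\abs{C_L(y)}$. So $\abs{y^J}$ divides $\abs{y^S}\abs Q$. As $\abs{y^J}=(q^2-1)/(2,q-1)$ is prime to $r$, it divides $\abs{y^S}$.
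\end{proof}

Our last lemma says that $\ov J$ is determined by almost any one of its semisimple elements.

\begin{lemma}\label{lem:rigid}
Suppose that $\Phi\ne A_1$. Let $g\in\ov J$ be semisimple of order at least $3$, and of order at least $4$ if $\Phi=A_2$. If a bijective endomorphism $\theta$ of $\ov G$ fixes $g$, then $\theta(\ov J)=\ov J$.
\end{lemma}

\begin{proof}
After conjugating $g$ and $\theta$ by an element of $\ov J$, we have $g=\alpha^\vee(\lambda)$, where $\lambda$ has the same order as $g$. For $\gamma\ne\pm\alpha$ we have $\gen{\gamma,\alpha^\vee}\in\{0,\pm1\}$, because $\alpha$ is long. Since $\lambda^2\ne1$, the roots trivial on $g$ are exactly those in $\Phi_0$. Therefore $C_{\ov G}(g)^\circ=\ov L$ by \cite[Theorem 14.2]{MT}, and $\theta(\ov L)=\ov L$.

The group $\ov L$ centralises $g$, normalises $\ov J$ and is transitive on its own maximal tori. So, composing $\theta$ with conjugation by an element of $\ov L$, we may assume that $\theta(\ov T)=\ov T$. Then $\theta$ permutes the root subgroups. The induced permutation of $\Phi$ preserves $\Phi_0$. It also preserves orthogonality, since two distinct reflections commute exactly when their roots are orthogonal. Hence $\theta(\ov J)=\gen{\ov X_\beta,\ov X_{-\beta}}$ for some root $\beta$ orthogonal to all of $\Phi_0$. We must show that $\beta=\pm\alpha$.

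Outside type $A$ this is immediate, since $\Phi_0$ spans the hyperplane $\alpha^\perp$. In type $A_n$ with $n\ge3$, we have $\alpha=e_1-e_{n+1}$ and $\Phi_0=\{e_i-e_j\mid 2\le i\ne j\le n\}$, and again $\beta=\pm\alpha$. In type $A_2$, the element $g$ is the image of $\diag(\lambda,1,\lambda^{-1})$ in $\PGL_3$, and it lies in $\theta(\ov J)$. If $\beta\ne\pm\alpha$, then one of the scalar multiples $\diag(\lambda^2,\lambda,1)$ and $\diag(1,\lambda^{-1},\lambda^{-2})$ has determinant $1$. This gives $\lambda^3=1$, which was excluded.
\end{proof}

\section{Proof of the main results}

We prove Theorem~\ref{thmA} first, and then Theorems~\ref{thmC}, \ref{thmB} and \ref{thmD} in that order.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The second assertion follows from the first by Lemma~\ref{lem:coprime}~i). Suppose then that $(\abs{x^S},\abs{y^S})=1$. This remains true if we replace $x$ or $y$ by an $S$-conjugate or by a non-trivial power. In particular, we may assume that both have prime order.

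\medskip
\noindent\emph{Case 1: $S=\Alt(n)$ with $n\ge7$.}
Here $x,y\in\Sym(n)$. Suppose that they move $a$ and $b$ points respectively. For $g\in S$, let $f(g)$ be the number of points $i$ with $i^x=i^{y^g}\ne i$. Since $S$ is transitive on $x^S\times y^S$, the function $f$ is constant. Since $S$ is $2$-transitive on points, the average of $f$ is $ab/(n(n-1))$, which lies strictly between $0$ and $2$. So $f=1$ and $a,b\ge n-1$. A permutation moving at least four points maps $i\mapsto j$ and $k\mapsto l$ for some four distinct points $i,j,k,l$. As $S$ is $4$-transitive, it follows that $f(g)\ge2$ for some $g$, a contradiction.

\medskip
\noindent\emph{Case 2: $S$ is sporadic or the Tits group.}
Let $\ell$ be the largest prime divisor of $\abs S$ and let $R$ be a Sylow $\ell$-subgroup of $S$. We read the following from \cite{Atlas}.
\begin{itemize}
\item We have $\abs R=\ell$ and $C_S(R)=R$.
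\item An element of prime order in $\Aut(S)\setminus S$ centralises $R$ only if $S$ is $\mathrm{J}_2$ or $\mathrm{McL}$. It then has $2^3\cdot3^2\cdot5^2$ or $2^3\cdot3^4\cdot5^2\cdot7$ conjugates respectively.
\item Every non-trivial element of $\Aut(S)$ has more than $\ell$ conjugates under $S$.
\end{itemize}
By symmetry we may assume that $x$ centralises $R$. By the first two items, $\abs{x^S}$ is divisible by every prime divisor of $\abs S$ other than $\ell$. So $\abs{y^S}$ divides $\ell$, contrary to the third.

\medskip
By the classification, $S$ is now of Lie type, with $\Alt(5)\cong\PSL_2(4)$ and $\Alt(6)\cong\PSL_2(9)$ included. We adopt the notation of Section~2. By symmetry we may assume that $y$ centralises $U$, and then $y\in Z(U)$ by \eqref{eq:CU}.

\medskip
\noindent\emph{Case 3: $S$ is ${}^2\!B_2(q)$, ${}^2G_2(q)$ or ${}^2\!F_4(q)$, where $q=r^{2m+1}>r$.}
Choose an odd prime $\ell$ dividing $q-1$, and let $E$ be the Sylow $\ell$-subgroup of $T$. Each root subgroup of $S$ lies in a subgroup $\SL_2(q)$, ${}^2\!B_2(q)$ or ${}^2G_2(q)$, in which an element of $E$ of order $\ell$ acts on it without non-trivial fixed points. So $C_U(E)=1$. By uniqueness in the Bruhat decomposition, $C_S(E)\le N$ and $E$ lies in exactly $\abs W$ Borel subgroups, where $W=N/T$. The group $W$ has order $2$ or is dihedral of order $16$, and its central involution inverts $T$. So $W$ is faithful on $E$, and $C_S(E)=T$.

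Thus the $r$-element $y$ centralises no conjugate of $E$, and $\ell$ divides $\abs{y^S}$. We may therefore assume that $x$ centralises $E$. If $x\in S$, then $x\in T\le B$. If not, then $x$ has odd order because $\abs{\Out(S)}=2m+1$, and so $x$ normalises one of the $2$ or $16$ Borel subgroups containing $E$. Either way, we may conjugate $x$ so that it normalises $B$. As $S$ has no graph automorphisms, $x$ then normalises every parabolic subgroup containing $B$. By (L3), some proper parabolic subgroup contains $C_S(y)$. It contains $U$, and hence $B$. This contradicts Lemma~\ref{lem:normalise}.

\medskip
\noindent\emph{Case 4: $S$ is any other group of Lie type.}
We may assume that $y\in X$. This is automatic outside the exceptional cases of (L2). In those cases Lemma~\ref{lem:root}~i) allows us to replace $y$ by a root element. If the root is short, we transport $x$ and $y$ by the isomorphism $B_n(q)\cong C_n(q)$, or by a graph automorphism of $F_4(q)$ or $G_2(q)$, which exchanges long and short root subgroups. Now Lemmas~\ref{lem:root}~ii) and \ref{lem:normalise} give
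\begin{equation}\label{eq:y}
\frac{q^2-1}{(2,q-1)}\ \text{ divides }\ \abs{y^S}
\end{equation}
and
\begin{equation}\label{eq:x}
x\text{ normalises no $S$-conjugate of }X.
\end{equation}
If $S=\PSL_2(q)$, then Lemma~\ref{lem:sl2} shows that $(q-1)/(2,q-1)>1$ divides both $\abs{x^S}$ and $\abs{y^S}$. So $\Phi\ne A_1$ and $J\cong\SL_2(q)$.

\smallskip
\emph{Step 1: we may assume that $x$ normalises $J$.}
Choose $g\in J$ as follows. If $q$ is odd, let $g$ have order $4$. If $q>2$ is even, then one of $q-1$ and $q+1$ is prime to $6$, and we let $g$ have prime order at least $5$ dividing that number. If $q=2$, let $g$ have order $3$; our conventions then ensure that $\Phi$ has rank at least $3$. In each case the order of $g$ is a power of a prime which divides $\abs{y^S}$, by \eqref{eq:y}. This prime does not divide $\abs{x^S}$, so we may assume that $x$ centralises $g$. By (L1) and Lemma~\ref{lem:rigid}, $x$ normalises $\ov J\cap S=J$.

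\smallskip
\emph{Step 2: $q=2$.}
Put $M=N_S(J)$ and $D=C_S(x)\cap C_S(y)$. Each $x'\in x^M$ normalises $J$ but, by \eqref{eq:x}, not $X$. So $J=\gen{X,X^{x'}}$. Suppose that $c\in C_S(y)$ and $x^c\in x^M$. Since $c$ normalises $X$, we get
\[
J^c=\gen{X,X^x}^c=\gen{X,X^{x^c}}=J,
\]
so $c\in M$. In particular $D\le C_M(y)$. Also, as $C_S(y)$ is transitive on $x^S$, it follows that $C_M(y)$ is transitive on $x^M$. Hence
\[
\abs{x^M}=\abs{C_M(y):D}\quad\text{divides}\quad\abs{C_S(y):D}=\abs{x^S}.
\]
Since $J$ is normal in $M$, we conclude that $\abs{x^J}$ divides $\abs{x^S}$. By \eqref{eq:x} and Lemma~\ref{lem:sl2}, $\abs{x^J}=q(q-1)$. Comparing with \eqref{eq:y}, we see that $\abs{x^S}$ and $\abs{y^S}$ are both even if $q$ is odd, and both divisible by $q-1$ if $q$ is even. Therefore $q=2$.

\smallskip
\emph{Step 3: the final contradiction.}
Now $X=\gen y$ and $\gen{y,y^x}=J\cong\Sym(3)$. Since $C_S(x)$ is transitive on $y^S$,
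\begin{equation}\label{eq:sym3}
\gen{z,z^x}\cong\Sym(3)\quad\text{for every }z\in y^S.
\end{equation}
Also $x$ has order $3$, because it permutes the three involutions of $J$ and fixes none of them.

We claim that $C_S(x)$ has even order. As $q=2$, (L1) shows that either $x\in\ov G^\sigma$, or $x$ is an outer automorphism of $D_4(2)$ or ${}^3\!D_4(2)$. In the latter case $\abs{C_S(x)}$ is $12096$ or $216$ by \cite{Atlas}. In the former, place $x$ in a maximal torus of $\ov G$. With respect to this torus, take simple roots $\beta_1,\beta_2,\beta_3$ forming a path in the Dynkin diagram. Two of the four cube roots of unity
\[
1,\qquad\beta_1(x),\qquad(\beta_1+\beta_2)(x),\qquad(\beta_1+\beta_2+\beta_3)(x)
\]
coincide. Any sum of consecutive $\beta_i$ is a root, so some root is trivial on $x$. Thus the $\sigma$-stable reductive group $C_{\ov G}(x)^\circ$ is not a torus, and its group of $\sigma$-fixed points contains an involution. This involution lies in $O^{2'}(\ov G^\sigma)=S$, which proves the claim.

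By (L3), $x$ normalises $O_2(P)$ for some proper parabolic subgroup $P$ of $S$. The highest root involves every simple root, so $O_2(P)$ contains some $z\in y^S$. Then $\gen{z,z^x}$ is a $2$-group, which contradicts \eqref{eq:sym3}.
\end{proof}

The remaining proofs use only Theorem~\ref{thmA} and general facts about finite groups.

\begin{proof}[Proof of Theorem~\ref{thmC}]
For each prime $r$, one of $x$ and $y$ centralises a Sylow $r$-subgroup of $G$, and hence centralises $O_r(G)$.

Let $K$ be a component, and suppose that neither $x$ nor $y$ centralises $\gen{K^G}$. After replacing each by a suitable conjugate, neither centralises $K$. By Lemma~\ref{lem:coprime}, $\abs{x^K}$ and $\abs{y^K}$ are coprime and $K=C_K(x)C_K(y)$. Distinct components commute \cite[Section 31]{Asch}, so if $K^x\ne K$ then $C_K(x)\le K\cap K^x\le Z(K)$. This gives $K=Z(K)C_K(y)$, and so $K=K'\le C_K(y)$, a contradiction. Hence $x$ normalises $K$, and by symmetry so does $y$.

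Since $K$ is perfect, the three subgroups lemma shows that $x$ and $y$ induce non-trivial automorphisms of the simple group $K/Z(K)$. Their centralisers in $K/Z(K)$ have indices dividing $\abs{x^K}$ and $\abs{y^K}$. This contradicts Theorem~\ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $A=\gen{x^G}\cap\gen{y^G}$. The centraliser of a normal subgroup is normal, so each subgroup $\gen{K^G}$ in Theorem~\ref{thmC} is centralised by $\gen{x^G}$ or by $\gen{y^G}$, and hence by $A$. These subgroups generate the generalised Fitting subgroup $F^*(G)$. Therefore $A\le C_G(F^*(G))=Z(F^*(G))$ by \cite[(31.13)]{Asch}, and $A$ is abelian.

For each prime $r$, the Sylow $r$-subgroup of $A$ now lies in $O_r(G)$. It is therefore central in $\gen{x^G}$ or in $\gen{y^G}$. So $A$ is contained in the stated product, and the reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
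As $G$ is transitive on $x^G\times y^G$, the set $x^Gy^G$ is one conjugacy class. The derived subgroup of $H=\gen{x,y}$ lies in $\gen{x^G}\cap\gen{y^G}$, so $H$ is soluble by Theorem~\ref{thmB}. By Hall's theorem, a Hall $\pi'$-subgroup of $H$ contains conjugates of both $x$ and $y$. The product of these two conjugates is a $\pi$-regular member of $x^Gy^G$.
\end{proof}

\section{Consequences for the common divisor graph}

The common divisor graph $\Gamma(G)$ has as vertices the class sizes of $G$ other than $1$, two of them being joined when they share a prime divisor. The following is \cite[Corollary 3.1]{CMP}.

\begin{corollary}
If a finite group $G$ has exactly one minimal normal subgroup, and that subgroup is non-abelian, then $\Gamma(G)$ is complete.
\end{corollary}

\begin{proof}
The minimal normal subgroup is $\gen{K^G}$ for a component $K$, and its centraliser is trivial. Now apply Theorem~\ref{thmC}.
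\end{proof}

The applications in \cite[Section 4]{CMP}, to graphs on $p$-regular classes, use the main results of that paper only through Theorem~\ref{thmD}. They can therefore be based on the proof given here.

\end{document}
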